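\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}

\title{Optimal bounds and a constant-factor approximation for treebandwidth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Treebandwidth, treedepth, topological minors, parameterised approximation}
\ccsdesc[500]{Theory of computation~Graph algorithms analysis}

\theoremstyle{definition}
\newtheorem{question}{Question}
\declaretheorem[name={Open question}]{opquestion}
\DeclareMathOperator{\tw}{\mathsf{tw}}
\DeclareMathOperator{\tbw}{\mathsf{tbw}}
\DeclareMathOperator{\td}{\mathsf{td}}
\DeclareMathOperator{\ttd}{\mathsf{ttd}}
\DeclareMathOperator{\ntd}{\mathsf{ntd}}
\DeclareMathOperator{\ball}{Ball}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\newenvironment{subproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}

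\begin{document}
\maketitle

\begin{abstract}
Jacob, Lochet and Paul proved that treebandwidth is bounded on graphs of treewidth at most $w$ with no $k$-fan as a topological minor. Their bound is exponential in a polynomial of $k$. We show that the optimal bound is $\Theta(k+w\log k)$ for all $k\geq4$ and $w\geq2$. We also give their structure theorem for an excluded fan with polynomial parameters.

We then approximate treebandwidth within a constant factor in FPT time. The previous guarantee was doubly exponential, and whether a polynomial one is possible was left open.
\end{abstract}

\section{Introduction}

The bandwidth of a graph measures how well its vertices can be placed on a line while keeping all edges short. Replacing the line by a rooted tree gives the following notion. A \emph{tree-layout} of $G$ is a rooted tree on $V(G)$ in which the two ends of each edge of $G$ are comparable in the ancestor order. Its \emph{bandwidth} is the largest distance in the tree between the ends of an edge of $G$. The \emph{treebandwidth} $\tbw(G)$ is the least bandwidth of a tree-layout of $G$.

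The \emph{$k$-fan} $F_k$ consists of a $k$-vertex path and a vertex adjacent to all of it. Jacob, Lochet and Paul~\cite{JLP} showed that a class has bounded treebandwidth if and only if it has bounded treewidth and excludes some fan as a topological minor. They derived an FPT algorithm which turns the promise $\tbw(G)\leq k$ into a tree-layout whose bandwidth is doubly exponential in $k$. We address the quantitative side of these two results.

\begin{question}
How large can treebandwidth be, given the treewidth and an excluded fan? How closely can it be approximated in FPT time?
\end{question}

\paragraph*{Main contributions}

We answer the first question up to a constant factor. All implied constants in this paper are absolute.

\begin{theorem}\label{thm:main}
For all $k\geq4$ and $w\geq2$, the maximum treebandwidth of a graph with treewidth at most $w$ and no $F_k$ topological minor is $\Theta(k+w\log k)$.
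\end{theorem}

The remaining values of $k$ and $w$ only allow graphs whose blocks are edges or cycles. We prove the upper bound in a stronger form. Let $\ntd(G)=\max_v\td(G,N[v])$ be the \emph{neighbourhood treedepth} of~\cite{JLP}, where $\td(G,U)$ is the treedepth of the set $U$ (see \cref{sec:prelim}). Together with treewidth, it determines the treebandwidth of every graph up to a logarithmic factor.

\begin{theorem}\label{thm:ntd}
If $G$ has an edge, $w=\tw(G)$ and $d=\ntd(G)$, then
\[\max\{w,(d-1)/3\}\leq\tbw(G)\leq O(d+w\log d).\]
\end{theorem}

The main step is to merge $m$ tree-layouts into one in which every vertex has depth $O(\delta+w\log m)$, where $\delta$ is the smallest of its $m$ original depths (\cref{thm:merge}).

Without a bound on treewidth, we obtain a polynomial version of the structure theorem of~\cite{JLP}.

\begin{theorem}\label{thm:structure}
Every graph with no $F_k$ topological minor has a tree decomposition with adhesion at most $16k$ and torsos of maximum degree at most $16k^2$, in which each vertex occupies a subtree of diameter at most $20k$. Whatever function of $k$ bounds the degree of the torsos, neither the adhesion nor the diameter can be made $o(k)$.
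\end{theorem}

It is asked in~\cite{JLP} whether an FPT algorithm can find a tree-layout of bandwidth $k^{O(1)}$ when $\tbw(G)\leq k$. We obtain bandwidth $O(k)$. Since the logarithm in \cref{thm:ntd} is necessary, this takes a different argument.

\begin{theorem}\label{thm:algo}
There are a constant $c$, a computable function $f$, and an algorithm which, given an $n$-vertex graph $G$ and an integer $k\geq1$, correctly reports in time $f(k)\cdot n$ either that $\tbw(G)>k$ or that $\tbw(G)\leq ck$. In the second case, it builds a tree-layout of bandwidth at most $ck$ in time $f(k)\cdot n^2$.
\end{theorem}

The better guarantee has a price in running time. The algorithm of~\cite{JLP} builds its layout in time $k^{O(k^2)}n$, whereas our construction is quadratic in $n$ and our $f$ comes from Courcelle's theorem.

\paragraph*{Related literature}

\subparagraph{Bandwidth and its tree-like variants.}
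Chudnovsky, Lokshtanov and Nevo~\cite{CLN} recently gave an FPT approximation of bandwidth with a doubly exponential guarantee. Computing treebandwidth exactly is XALP-complete~\cite{JLP}, so one does not expect $c=1$ in \cref{thm:algo}. For planar graphs, the bound $O(k(k+w))$ was known in the setting of \cref{thm:main}~\cite{JLP}. For maximum degree $\Delta$, tree-partitions give treebandwidth $O(w\Delta)$, and this order is optimal for tree-partition-width~\cite{DO,Wood}. \Cref{thm:main} lowers it to $O(w\log\Delta)$ for treebandwidth. Colourings based on treebandwidth are studied in~\cite{LY}.

\subparagraph{Treedepth of a set.}
This parameter is due to Hodor, La, Micek and Rambaud~\cite{HLMR}; see also~\cite{torso}. They bounded it quadratically in the length of an excluded rooted path minor. We use the linear bound of Claus, Hodor, Joret and Morin~\cite{CHJM}. Substituting it into the proof of~\cite{JLP} still leaves an exponential bound.

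\subparagraph{Techniques.}
Building a layout by repeatedly absorbing the neighbours of a small boundary goes back to~\cite{DO}. Our potential function for merging is of the kind used for prediction with experts~\cite{LW}. The proof of \cref{thm:structure} uses the dichotomy behind unbreakable decompositions~\cite{CLPPS} and the exchange argument for lean decompositions~\cite{BD}. Recursing on subtrees with two boundary nodes comes from~\cite{BH} and underlies the folding of~\cite{JLP}. The encoding of a family of subtrees of bounded congestion in monadic second-order logic (MSO) follows Boja\'nczyk and Pilipczuk~\cite{BP1,BP2}. The distinction between separating and non-separating parts of a decomposition in \cref{subsec:links} is also inspired by~\cite{BP1}.

\paragraph*{Organisation of the paper}

In \cref{sec:prelim}, we collect definitions and basic facts. In \cref{sec:merge}, we prove the merging theorem. In \cref{sec:bounds}, we deduce \cref{thm:main,thm:ntd}. \Cref{sec:structure,sec:algo} prove \cref{thm:structure,thm:algo} respectively, and depend only on \cref{sec:prelim}.

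\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. Our upper bounds and algorithms reduce to connected graphs, so we take $G$ to be connected in their proofs. We identify components and subtrees with their vertex sets. The set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$, and $N[X]=N(X)\cup X$. We use the standard terminology of tree decompositions. If $\tw(G)\leq w$, then for every measure on $V(G)$ there is a set $X$ of at most $w+1$ vertices such that each component of $G-X$ has at most half of the total measure. We call any set with this last property \emph{balanced}.

In a rooted tree $T$, let $A_T(v)$ be the set of ancestors of $v$ and $T_v$ the set of its descendants, both including $v$. The \emph{depth} of $v$ is $|A_T(v)|$, and the \emph{height} of $T$ is the largest depth. In a tree-layout, every clique lies on a path starting at the root. Every connected set $D$ contains a common ancestor of all its vertices, its \emph{top}. Hence the ancestor order restricted to $D$ defines a tree-layout $T|D$ of $G[D]$.

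\subsection{Treedepth of a set}

For any graph $G$, the value $\td(G,U)$ is $0$ if $U\cap V(G)=\varnothing$. Otherwise it is the maximum over the components if $G$ is disconnected, and $1+\min_x\td(G-x,U)$ if $G$ is connected. For connected $G$, it is the least $t$ such that some tree-layout gives depth at most $t$ to all of $U$.

Define $\ttd(G,Z)$ by the same recursion, but with $x$ required to belong to $Z$. This is the treedepth of the \emph{torso} of $Z$, the graph on $Z$ in which two vertices are adjacent if $G$ joins them by a path with no inner vertex in $Z$. In both notations, elements outside $V(G)$ are ignored. The following facts are immediate from the recursions and from the fact that the neighbourhood of a component of $G-Z$ is a clique of the torso.
\begin{description}
\item[(P1)] Neither parameter increases when passing to a subgraph, and $\td(G,U)=\min_{Z\supseteq U}\ttd(G,Z)$.
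\item[(P2)] $\ttd(G,Z\cup Z')\leq\ttd(G,Z)+\ttd(G-Z,Z')$. In particular, both parameters are subadditive in their second argument.
\item[(P3)] Every component of $G-Z$ has at most $\ttd(G,Z)$ neighbours.
\end{description}

A minor is \emph{$U$-rooted} if each of its branch sets meets $U$. By~\cite[Theorem~3]{CHJM}, a graph $G$ with no $U$-rooted minor of the $k$-vertex path satisfies $\td(G,U)\leq2k-2$. As observed in~\cite{JLP}, such a minor in $G-v$ with $U=N(v)$ exists exactly when $G$ contains a subdivision of $F_k$ with centre $v$. This gives the following.

\begin{lemma}\label{lem:fan}
If $G$ has no $F_k$ topological minor, then $\ntd(G)\leq2k-1$.
\end{lemma}

\subsection{Windows}\label{subsec:windows}

Let $T$ be a tree-layout of $G$ of bandwidth at most $k$. Let $G^*$ be the supergraph of $G$ joining all comparable pairs at distance at most $k$ in $T$. Let $W(x)$ be the set of ancestors of $x$ at distance at most $k$. Then $(T,W)$ is a tree decomposition of $G^*$, and so $\tw(G)\leq k$. A \emph{window} is a subset of some $W(x)$, or equivalently a clique of $G^*$.

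For a set $Y$ of nodes, put $W(Y)=\bigcup_{y\in Y}W(y)$, and let $\ball(Y,t)$ be the set of nodes at distance at most $t$ from $Y$ in $T$.
\begin{description}
\item[(W1)] If $D$ is a component of $G^*-W(Y)$, then the bags meeting $D$ all lie in one component $T'$ of $T-Y$, and $N_{G^*}(D)\subseteq W(N_T(T'))$.
\item[(W2)] $Y\subseteq W(Y)\subseteq\ball(Y,k)$ and $N_{G^*}[W(Y)]\subseteq\ball(Y,2k)$.
\item[(W3)] If $Y$ is a subtree of height at most $t$, then $\ttd(G^*,W(Y))\leq t+k$.
\end{description}
Here (W1) holds in any tree decomposition and (W2) holds by definition. For (W3), the torso of $W(Y)$ equals $G^*[W(Y)]$ by (W1), and the subtree $W(Y)$ is a tree-layout of it.

\begin{lemma}\label{lem:window}
For every $x$, we have $\td(G,N[W(x)])\leq3k+1$.
\end{lemma}
\begin{proof}
Let $z$ be the highest node of $W(x)$ and $Y=T_z\cap\ball(z,2k)$. Then $N[W(x)]\subseteq W(Y)$, and we apply (W3) and (P1).
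\end{proof}

This proves the lower bound in \cref{thm:ntd}.

\subsection{Rounds}

A \emph{territory} is a nonempty connected set $C\subseteq V(G)$. A \emph{round} on $C$ is a nonempty set $Z\subseteq C$ containing every vertex of $C$ that has a neighbour outside $C$. Its \emph{cost} is $\ttd(G[C],Z)$, and its \emph{outcomes} are the components of $G[C]-Z$. All neighbours of an outcome lie in $Z$.

\begin{lemma}\label{lem:rounds}
If one can play a round of cost at most $b$ on $V(G)$, and recursively on each outcome, then $\tbw(G)\leq2b$.
\end{lemma}
\begin{proof}
Lay out the torso of each round with height at most $b$, and attach the layout of each outcome below its deepest neighbour. The result is a tree-layout. The ends of any edge belong to the same round or to two successive rounds.
\end{proof}

\section{Merging tree-layouts}\label{sec:merge}

To play a round on $C$, we must eliminate the neighbourhoods of all vertices of $N(C)$ together. Subadditivity would lose a factor $|N(C)|$. The next theorem avoids this loss.

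\begin{theorem}\label{thm:merge}
Let $T_1,\dots,T_m$ be tree-layouts of a connected graph $G$ of treewidth at most $w$. There is a tree-layout of $G$ in which every vertex $v$ has depth at most
\[2^{10}\min_i|A_{T_i}(v)|+2^{17}(w+1)\ln m.\]
In particular, $\td(G,U_1\cup\dots\cup U_m)\leq2^{10}\max_i\td(G,U_i)+2^{17}(w+1)\ln m$ for all vertex sets $U_1,\dots,U_m$.
\end{theorem}

Fix $w$, and set $\eta=1/128$ and $\lambda=(w+1)/\eta$. For a random tree-layout $T$, the \emph{soft depth} of $v$ is
\[h(v)=-\lambda\ln\Ex e^{-|A_T(v)|/\lambda}.\]
If $T$ is uniform among $T_1,\dots,T_m$, then $h(v)\leq\min_i|A_{T_i}(v)|+\lambda\ln m$. It therefore suffices to find one layout with depths at most $2^{10}h$.

An \emph{$s$-stem} is a path $B$ of $T$, chosen as a function of $T$, that starts at the root and has exactly $s$ vertices. We first show that losing ancestors on average is enough to lower the soft depth. Simply restricting $T$ would not do, because the layouts that dominate $h(v)$ may be those in which $v$ loses nothing.

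\begin{lemma}\label{lem:descent}
Let $B$ be an $s$-stem with $1\leq s\leq w+1$. Let $D$ be a connected set such that $\Ex|(A_T(v)\cap B)\setminus D|\geq s/8$ for all $v\in D$. Then $G[D]$ has a random tree-layout whose soft depth is at most $h(v)-s/16$ at every $v\in D$.
\end{lemma}

\begin{proof}
Write $a(v)=|A_T(v)|$, $g(v)=|(A_T(v)\cap B)\setminus D|$ and $\bar g(v)=\Ex g(v)$. The function $g$ takes values in $[0,s]$. It is constant on each component of $G-B$, since such a component lies in a single component of $T-B$. Let $(T',B',a',g')$ be an independent copy of $(T,B,a,g)$, and put
\[\pi(v)=\frac12+\frac{g'(v)-g(v)}{2\eta\lambda}\in[0,1].\]

With probability $1-\eta$, we output $T|D$. With probability $\eta$, we place $Y=(B\cup B')\cap D$ on a path at the top of the layout. The function $\pi$ is constant on each component $E$ of $G[D]-Y$. Below the path we attach $T|E$ with probability $\pi$, and $T'|E$ otherwise. (If $Y$ is empty, then $E=D$.)

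Fix $v\in D$, drop it from the notation, and let $\varepsilon=s/\lambda\leq\eta$. Condition on $T$, on $T'$ and on the second alternative. The expectation of $e^{-\mathrm{depth}(v)/\lambda}$ is then at least
\[e^{-2\varepsilon}\bigl(\pi e^{(g-a)/\lambda}+(1-\pi)e^{(g'-a')/\lambda}\bigr).\]
This also holds for $v\in Y$, where the depth is at most $2s$ and the bracket is at most $1$. Exchanging $T$ and $T'$ exchanges the two terms, so they have the same expectation. Moreover, $\Ex[2\pi\mid T]=1+(\bar g-g)/(\eta\lambda)\in[0,2]$. Using $e^{-2\varepsilon}\geq1-2\varepsilon$, we get
\begin{align*}
\Ex e^{-\mathrm{depth}(v)/\lambda}
&\geq\Ex\Bigl[e^{(g-a)/\lambda}\Bigl(1-\eta+\eta e^{-2\varepsilon}\Bigl(1+\frac{\bar g-g}{\eta\lambda}\Bigr)\Bigr)\Bigr]\\
&\geq\Ex\bigl[e^{(g-a)/\lambda}(1+x)\bigr],\qquad\text{where }x=\frac{\bar g-g}{\lambda}-4\eta\varepsilon.
\end{align*}
As $|x|\leq2\varepsilon\leq1/2$, we have $1+x\geq e^{x-x^2}\geq e^{x-4\eta\varepsilon}$. The variable $g$ cancels, and the last expectation is at least
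\[e^{\bar g/\lambda-8\eta\varepsilon}\Ex e^{-a/\lambda}\geq e^{\varepsilon/16}\Ex e^{-a/\lambda}.\qedhere\]
\end{proof}

The following lemma completes the proof of \cref{thm:merge}.

\begin{lemma}\label{lem:soft}
For every random tree-layout $T$ of a connected graph $G$ of treewidth at most $w$, some tree-layout of $G$ gives each vertex $v$ depth at most $2^{10}h(v)$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. The layout is built in phases $s=1,2,4,\dots$. At the start of phase $s$ we have $s\leq w+1$ and the following objects:
\begin{itemize}
\item a path $P$ with at most $32(s-1)$ vertices, starting at the root of the new layout;
\item the set $L$ of vertices not yet placed, with $N(L)\subseteq P$;
\item an $s$-stem $B$ with $\Pr[B\subseteq A_T(v)]\geq3/4$ for all $v\in L$.
\end{itemize}
Initially $P$ is empty, $L=V(G)$, and $B$ is the root of $T$. In phase $s$, consider the probability measure $\mu(u)=\Pr[u\in B]/s$ on $V(G)$.

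\begin{claim}
There are disjoint sets $X,M$ with $|X|\leq32s$ and $N(M)\subseteq X$ such that every component of $G-(X\cup M)$ has measure at most $5/8$. Moreover, either $M=\varnothing$, or $2s\leq w+1$ and some $2s$-stem $B^+$ satisfies $\Pr[B^+\subseteq A_T(v)]\geq3/4$ for all $v\in M$.
\end{claim}

\begin{subproof}
If there is a balanced set $X$ of size at most $32s$, take $M=\varnothing$. Otherwise $32s<w+1$, and deleting any set of at most $32s$ vertices leaves a unique \emph{heavy} component, of measure more than $1/2$. The heavy component shrinks as the deleted set grows.

Grow $B^+$ from the root of $T$. At each step, append the child of its last vertex whose subtree contains the heavy component of $G-B^+$. Stop at $2s$ vertices, and let $K$ be the final heavy component. Every $v\in K$ satisfies $B^+\subseteq A_T(v)$. Put
\[y(v)=\Pr[v\notin K],\qquad y^-(v)=\Pr[v\notin K\cup B^+].\]
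Sixteen independent copies of $B^+$ have at most $32s$ vertices in total. Hence the corresponding copies of $K$ always have an intersection of measure more than $1/2$. Taking expectations gives $\sum_v\mu(v)(1-y(v))^{16}>1/2$. Since $(7/8)^{16}<1/8$, the set $\{v:y(v)\leq1/8\}$ has measure at least $3/8$.

For $\theta\in[1/8,1/4]$, let $M=\{v:y(v)\leq\theta\}$ and $X=\{v:y^-(v)\leq\theta<y(v)\}$. If $uv$ is an edge and $u\in K$, then $v\in K\cup B^+$. Thus $y^-(v)\leq y(u)$, which shows $N(M)\subseteq X$. Since $\sum_v(y(v)-y^-(v))=2s$, some $\theta$ gives $|X|\leq16s$. Finally, $\mu(M)\geq3/8$, and $\Pr[v\in K]\geq3/4$ for $v\in M$.
\end{subproof}

Append $X\cap L$ to $P$, which now has at most $32(2s-1)<64s$ vertices. A vertex $v\in L$ has depth at least $s$ in $T$ with probability at least $3/4$. Hence
\[e^{-h(v)/\lambda}\leq\tfrac14+\tfrac34e^{-s/\lambda}\leq1-\tfrac{3s}{8\lambda},\]
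so $h(v)\geq3s/8$. The new vertices of $P$ therefore meet the required bound.

Let $D$ be a component of $G[L\setminus(X\cup M)]$. Its neighbours lie on $P$, and $\mu(D)\leq5/8$, so $D\neq V(G)$. For $v\in D$,
\[\Ex|(A_T(v)\cap B)\setminus D|\geq3s/4-s\mu(D)\geq s/8.\]
Apply \cref{lem:descent} and induction to $G[D]$, and attach the resulting layout below the current last vertex of $P$. Each $v\in D$ gets depth at most $64s+2^{10}(h(v)-s/16)=2^{10}h(v)$.

Replace $L$ by $L\cap M$. If this set is nonempty, continue to phase $2s$ with the stem $B^+$. The invariants are preserved, and the process ends because $s\leq w+1$.
\end{proof}

\section{The treebandwidth of graphs excluding a fan}\label{sec:bounds}

\subsection{Upper bound}

By \cref{lem:fan}, the upper bound of \cref{thm:main} follows from that of \cref{thm:ntd}.

\begin{proof}[Proof of \cref{thm:ntd}]
Let $\omega=w+1$ and $b=2^{10}(d+\omega)+2^{17}\omega\ln(4d)$. Call a territory \emph{thin} if it has at most $4\omega$ neighbours. We show that every thin territory $C$ has a round of cost at most $2b$ with thin outcomes. \Cref{lem:rounds} then gives $\tbw(G)\leq4b$, which is $O(d+w\log d)$ since $d\geq2$.

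Split $S=N(C)$ into at most $4d$ groups of size at most $\lceil\omega/d\rceil$. By subadditivity, each group $S_i$ satisfies $\td(G,N[S_i])\leq d+\omega$. \Cref{thm:merge} yields $\td(G,N[S])\leq b$. By (P1), there is a round $Z$ on $C$ of cost at most $b$. By (P3), each of its outcomes has at most $b$ neighbours.

It remains to make the outcomes thin. We claim that a territory $E$ with $t$ neighbours contains a set $Z_E$ with $\ttd(G[E],Z_E)\leq t$ such that all components of $G[E]-Z_E$ are thin. If $t\leq4\omega$, take $Z_E=\varnothing$. Otherwise, let $X$ be a set of size at most $\omega$ that is balanced in $G$ for the counting measure on $N(E)$. Each component of $G[E]-X$ has at most $t/2+\omega<t-\omega$ neighbours, and the claim follows by induction and (P2).

Adding $Z_E$ to $Z$ for every outcome $E$ gives the desired round, again by (P2).
\end{proof}

\subsection{Lower bound}

We construct a graph of small degree in which some window must have its neighbours spread along a long grid.

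\begin{lemma}\label{lem:grid}
Let $\Gamma$ be a grid with $p=2q+1$ rows, and let $U$ be a set of at least $p2^j$ vertices of its first row. Then $\td(\Gamma,U)>qj$.
\end{lemma}

\begin{proof}
If $|X|\leq2q$, then $X$ avoids some row, and also some column that meets $U$. All rows and columns avoiding $X$ thus lie in one component $K_X$ of $\Gamma-X$, and $K_X$ meets $U$. We prove by induction on $j$ that $\td(K_X,U)>qj$ whenever $|X|\leq q$. The case $j=0$ is clear.

Let $j\geq1$. Add to $X$ a vertex whose deletion lowers $\td(K_X,U)$, and do this $q$ times in all. The resulting set $X'$ satisfies $\td(K_{X'},U)\leq\td(K_X,U)-q$. Cut $\Gamma$ between two columns into two grids, each containing at least $p2^{j-1}$ vertices of $U$. One of them contains at most $q$ vertices of $X'$. The corresponding component of this smaller grid contains a whole column, so it lies in $K_{X'}$. By induction, $\td(K_{X'},U)>q(j-1)$.
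\end{proof}

\begin{proof}[Proof of the lower bound in \cref{thm:main}]
For $4\leq k\leq6$, take a subcubic graph of treewidth exactly $w$, such as a suitable subgraph of a large wall. Assume from now on that $k\geq7$.

Add a universal vertex to the complete binary tree of height $h=\lfloor k/2\rfloor$. This graph has treewidth $2$. Only the universal vertex can have degree at least $k$, and paths of the tree have fewer than $k$ vertices, so there is no subdivision of $F_k$. The tree has treedepth $h$, so the treebandwidth is at least $(h-1)/3$ by \cref{lem:window}. This gives the bound $\Omega(k)$ and settles the case $w\leq10$.

For $w\geq11$, put $q=\lfloor(w-3)/8\rfloor$, $p=2q+1$ and $j=\lfloor\log_2(k-5)\rfloor$. Take a $p\times p$ grid $\Lambda$, and a grid $\Gamma$ with $p$ rows whose columns are divided into $p$ consecutive blocks of $p2^j$ columns. Form $G$ by giving each vertex in the $i$-th column of $\Lambda$ its own $2^j$ neighbours in the first row of the $i$-th block.

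The maximum degree is at most $2^j+4<k$, so there is no subdivision of $F_k$. Sweeping both grids from left to right, with at most two columns of each in every bag, shows that $\tw(G)\leq4p-1\leq w$.

Take an optimal tree-layout of $G$. Since $\tw(\Lambda)=p$, some bag $W(x)$ contains at least $p$ vertices of $\Lambda$. Then $N[W(x)]$ contains at least $p2^j$ vertices of the first row of $\Gamma$. By \cref{lem:window,lem:grid}, $\tbw(G)\geq qj/3=\Omega(w\log k)$.
\end{proof}

In the last example, $\ntd(G)\leq2^j+5\leq k$. Taking $k=w$ shows that the logarithm in \cref{thm:ntd} cannot be removed.

\section{A polynomial structure theorem}\label{sec:structure}

Together with \cref{lem:fan}, the next lemma gives the decomposition of \cref{thm:structure}.

\begin{lemma}\label{lem:structure}
If $\ntd(G)=d$, then $G$ has a tree decomposition with adhesion at most $8d$ and torsos of maximum degree at most $3d^2+11d$, in which each vertex occupies a subtree of diameter at most $10d$.
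\end{lemma}

\begin{proof}
The root bag is a single vertex, and we recurse on the components left by its deletion. Given a territory $C$, let $S=N(C)$ and $H=G[N[C]]$. We choose a bag $B$ with $S\subseteq B\subseteq V(H)$ and recurse on the components of $H-B$. The adhesion between this bag and its parent is $S$. We use the first rule that applies.
\begin{enumerate}
\item If $|S|\leq4d$, then $B$ consists of $S$ and, for each $v\in S$, a vertex of $C$ whose deletion lowers $\td(G[C],N(v))$.
\item If there is $X\subseteq V(H)$ with $|X|\leq d$ such that each component of $H-X$ misses more than $2d$ vertices of $S$, then $B=S\cup X$.
\item Otherwise, $B$ is a smallest superset of $S$ such that each component of $H-B$ has at most $3d$ neighbours.
\end{enumerate}
Under these rules, a component of $H-B$ has respectively at most $8d$, fewer than $|S|-d$, and at most $3d$ neighbours. It follows that $B\neq S$, that adhesions have size at most $8d$, and that rule~1 is used among any five consecutive nodes of a downward path.

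Consider a downward path of nodes with $v\in S$. The value $\td(G[C],N(v))$ lies between $1$ and $d$, never increases, and drops after each use of rule~1. So the path has at most $5d$ nodes, which proves the bound on diameters.

Bags from rules~1 and~2 have size at most $9d$. Consider rule~3 and a vertex $u\in B$. For every $X$ with $|X|\leq d$, some component $K$ of $H-X$ misses at most $2d$ vertices of $S$. As $|S|>4d$, this component is unique and shrinks as $X$ grows. Start from $X=\varnothing$. While $K$ meets $N_H[u]$, add to $X$ a vertex whose deletion lowers $\td(K,N_H[u])$. This stops within $d$ steps, with
\[u\notin N_H[K],\qquad|N_H(K)|\leq d,\qquad|S\setminus K|\leq2d.\]

\begin{claim}
The set $Y=B\setminus K$ has at most $3d$ vertices.
\end{claim}

\begin{subproof}
Let $(A,A')$ be a separation of $H$ of minimum order with $Y\subseteq A$ and $S\subseteq A'$, and let $R=A\cap A'$. The set $N_H(K)\cup(S\setminus K)$ meets all $Y$-$S$ paths, so $|R|\leq3d$. By Menger's theorem, $H[A]$ contains $|R|$ disjoint $R$-$Y$ paths.

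Put $B'=(B\setminus A)\cup R$, a superset of $S$, and let $D'$ be a component of $H-B'$. If $D'\subseteq A$, its neighbours lie in $R$. Otherwise $D'$ avoids $A$ and lies in a component $D$ of $H-B$. A neighbour of $D'$ outside $R$ belongs to $N(D)\setminus A$. For a neighbour in $R$, its path to $Y$ starts in $N[D]$ and ends in $B$, so it meets $N(D)\cap A$. As these paths are disjoint, $|N(D')|\leq|N(D)|\leq3d$. The minimality of $B$ now gives $|Y|\leq|B\cap A|\leq|R|$.
\end{subproof}

A torso neighbour of $u$ outside $S\cup Y$ lies in $K$. It is not adjacent to $u$ in $H$, so it is joined to $u$ through a component of $H-B$. That component must meet $N_H(K)$. There are at most $d$ such components, each with at most $3d$ neighbours. Hence $u$ has degree at most $8d+3d+3d^2$ in the torso.
\end{proof}

\begin{proof}[Proof of \cref{thm:structure}]
Only the last assertion remains. Let $k\geq4$, and suppose that torsos have maximum degree at most $b$.

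Take $K_{t,m}$ with $t=\lfloor(k-1)/2\rfloor$ and $m>b+t$. It has no path on $k+1$ vertices, hence no subdivision of $F_k$. Suppose the adhesion is less than $t$. Any two vertices of the small side then share a bag, so one bag contains them all. This bag omits a vertex of the large side. An adhesion between the bag and that vertex contains all $t$ of its neighbours, a contradiction.

Next, add a universal vertex $z$ to the complete $(b+1)$-ary tree of height $h=\lfloor k/2\rfloor$. A subdivided fan centred at $z$ has at most $2h-1$ spokes, and one centred elsewhere has at most three. The bags containing $z$ form a tree decomposition, and each holds at most $b$ vertices of the tree. Root this decomposition anywhere. Its root bag misses a complete subtree of height $h-1$, and all bags meeting that subtree lie in the subtree of a single child. Repeating the argument yields a path of $h$ bags containing $z$.
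\end{proof}

\begin{opquestion}
Can the degree bound in \cref{thm:structure} be made $o(k^2)$ while the other two bounds stay linear?
\end{opquestion}

\section{A constant-factor approximation}\label{sec:algo}

The algorithm looks for a family of \emph{safe} territories such that, from any of them, a bounded number of cheap rounds leads only to safe territories. Such a family yields a layout by \cref{lem:rounds}. The difficulty is to describe one in MSO. Given an optimal layout, we could take the territories bounded by two windows, but the vertices of a window may be related only through distant parts of the graph. We therefore record only some pairs of nearby vertices, called links, and use them to define a larger family.

For the analysis, assume $\tbw(G)\leq k$. Fix a tree-layout $T$ of bandwidth at most $k$, with the notation of \cref{subsec:windows}. We may assume that each $T_v$ is connected in $G$. Indeed, rebuild $T$ by recursively choosing the top of each component as its root. This only removes ancestor relations, so it does not increase the bandwidth.

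\subsection{Folding schedules}

The \emph{cost} of a map $f:V(G)\to\mathbb N\cup\{\infty\}$ is the maximum of $\ttd(G[f\geq j],f^{-1}(j))$ over finite $j$. Here $G[f\geq j]$ is the subgraph induced by the vertices of value at least $j$. A \emph{schedule} is a finite-valued map that differs by at most one across each edge. Its \emph{territories at time $j$} are the components of $G[f>j]$. Their neighbours all have value $j$.

By (P1) and (P2), the cost of $\min(f,g)$ is at most the sum of the two costs, and the cost of $\lfloor f/m\rfloor$ is at most $m$ times that of $f$. Both operations preserve schedules.

\begin{lemma}\label{lem:fold}
Let $Y_0,Q\subseteq V(G)$ with $|Y_0|\leq8$ and $|Q|<2^\ell$. There is a schedule $\sigma$ of cost $O(k)$ such that:
\begin{enumerate}
\item $\sigma=0$ on $W(Y_0)$;
\item $\sigma\leq\ell+t$ on $\ball(Q,2kt)$ for every $t\in\mathbb N$;
\item the neighbourhood of each territory at any time $j\geq1$ is a union of two windows.
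\end{enumerate}
\end{lemma}

\begin{proof}
We define node sets $Y_0\subseteq Y_1\subseteq\cdots$. In each component $T'$ of $T-Y_j$, mark the nodes adjacent to $Y_j$. Mark also a node whose deletion from $T'$ leaves at most half of $Q\cap T'$ in each component. Then mark the branching nodes of the subtree spanned by the marked nodes. The set $Y_{j+1}$ consists of $\ball(Y_j,2k)$ and all marked nodes.

If $T'$ has at most eight neighbours, then $Y_{j+1}\cap T'$ is a union of at most $16$ subtrees of diameter at most $4k$, each containing a marked node. Each component $E$ of $T'-Y_{j+1}$ has at most two neighbours in $T$. Otherwise, three components of $T'-E$ would contain marked nodes, and their branching node would be a marked node in $E$.

Let $\sigma(v)$ be the least $j$ with $v\in W(Y_j)$. It is a schedule by (W2). The third property follows from (W1). Level $0$ has at most $8(k+1)$ vertices, and the other levels have cost $O(k)$ by (W1), (W3) and subadditivity. The halving gives $Q\subseteq Y_\ell$, and thus $\ball(Q,2kt)\subseteq Y_{\ell+t}$.
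\end{proof}

\subsection{Links and good sets}\label{subsec:links}

Let $\rho=3k^2$. A \emph{base} is a node $z$ whose distance to the root of $T$ is a multiple of $\rho$. For a base $z$, with neighbourhoods taken in $G$, put
\[Y_z=T_z\cap\ball(z,3\rho),\qquad R_z=Y_z\cup N(T_z),\qquad G_z=G[N[T_z]].\]
The graph $G_z$ is connected, $N(T_z)$ is a window of size at most $k$, and $R_z\subseteq\ball(z,3\rho)$. The components of $G_z-R_z$ are the sets $T_y$ with $y$ at distance $3\rho+1$ below $z$. We call them the \emph{deep sets} of $z$. The neighbourhood of a deep set is a window.

Two vertices of $R_z$ are in the same \emph{class} of $z$ if, for every deep set $C$, they lie in the same component of $G_z-C$. In particular, adjacent vertices of $R_z$ are in the same class. Let $I_z$ be the bipartite graph joining a class to a deep set whenever $G$ has an edge between them.

\begin{observation}\label{obs:classes}
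The graph $I_z$ is a tree, and each class contains a common ancestor of all its vertices.
\end{observation}

\begin{proof}
The graph $I_z$ is connected. Suppose two classes lie on a cycle of $I_z$. For any deep set $C$, one side of the cycle avoids $C$ and connects the two classes in $G_z-C$. They would thus be the same class.

Since $I_z$ is a tree, a path of $G_z$ that leaves a class through a deep set $C$ can only return through $C$. As $N(C)$ is a clique of $G^*$, each class is connected in $G^*$. It therefore has a top in $T$.
\end{proof}

A \emph{link} is a pair of distinct comparable vertices lying in a common class of some base. Its ends are at distance at most $3\rho+k\leq12k^2$ in $T$. The link is \emph{short} if this distance is at most $k$. Let $L$ and $L'$ be the graphs on $V(G)$ formed by the links and by the short links. Every clique of $L'$ is a window.

The next definition does not refer to $T$, so the algorithm can use it.

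\begin{definition}\label{def:good}
Let $H,H'$ be any graphs on $V(G)$. A set $S$ is \emph{good} for $(H,H')$ if there are a set $Q$ of at most $7k$ vertices and a map $f:V(G)\to\{0,\dots,8k\}\cup\{\infty\}$ of cost at most $6k$ with the following properties. The map $f$ is zero on $S$, and it differs by at most one across each edge on which it is finite. Moreover, for every component $D$ of $G[f=\infty]$:
\begin{description}
\item[(G1)] $f(N(D))\subseteq\{t_D,t_D+1\}$ for some integer $t_D$ with $k\leq t_D\leq8k$;
\item[(G2)] $N(D)\setminus N_H[Q]$ is a union of two, possibly empty, cliques of $H'$.
\end{description}
\end{definition}

Informally, a cheap search can start from $S$ and run for at least $k$ steps. When it stops, its boundary consists of two windows and of vertices close to a small set $Q$ known in advance. The $k$ steps leave enough time to deal with $Q$ separately.

\begin{lemma}\label{lem:windows-good}
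Every window is good for $(L,L')$.
\end{lemma}

\begin{proof}
It suffices to treat $W(x)$. Let $z$ be the lowest base among the ancestors of $x$ at distance at least $\rho$, or the root if there is none. Then $\ball(x,\rho)\subseteq Y_z$ and $R_z\subseteq\ball(x,5\rho)$.

Let $\gamma(v)$ be the least $j$ with $v\in W(\ball(x,2kj))$. By (W2), $\gamma$ is a schedule of $G^*$. Each component of $T-\ball(x,2kj)$ meets the next ball in a subtree of diameter at most $4k$. By (W1) and (W3), the cost of $\gamma$ in $G^*$ is thus at most $5k+1\leq6k$. We have $\gamma\leq8k$ on $R_z$ since $5\rho\leq16k^2$. We have $\gamma>k$ outside $Y_z$ since $2k^2+k\leq\rho$.

Let $I'$ be the smallest subtree of $I_z$ containing all classes that meet $W(x)\cup N(T_z)$. Let $Z$ be the union of the classes in $I'$. Set $f=\gamma$ on $Z$ and $f=\infty$ elsewhere. Let $Q$ consist of $N(T_z)$ and the tops of the classes adjacent in $I'$ to a node of degree at least three in $I'$. As $I'$ has at most $2k+1$ leaves, its degrees that are at least three sum to at most $6k$. Hence $|Q|\leq7k$.

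Let $D$ be a component of $G-Z$. Since $N(T_z)\subseteq Z$, there are two cases.
\begin{itemize}
\item The set $D$ avoids $N[T_z]$. Then $N(D)\subseteq N(T_z)\subseteq Q$.
\item The set $D$ lies in $T_z$. The classes and deep sets that meet $D$ lie in one component $J$ of the forest obtained from $I_z$ by deleting the classes of $I'$. Only one node $C$ of $J$ is adjacent to deleted classes. Indeed, two such nodes would be deep sets, and the path of $J$ between them would belong to $I'$ while passing through a class. Thus $N(D)\subseteq N(C)\cap Z$.

If $C$ is adjacent to at most two classes of $I'$, then $N(D)$ is a union of two cliques of $L'$. Otherwise $C$ has degree at least three in $I'$, and $N(D)\subseteq N_L[Q]$.
\end{itemize}
This proves (G2). In both cases $N(D)$ is a window, and each of its vertices lies outside $Y_z$ or has a neighbour outside $Y_z$. This proves (G1).

Finally, take a path of $G[f\geq j]$ between two vertices of $f^{-1}(j)$, with no inner vertex in $f^{-1}(j)$. Each passage through a component $D$ can be replaced by an edge of $G^*$, as $N(D)$ is a window. The remaining inner vertices satisfy $\gamma>j$. So the torso of $f^{-1}(j)$ in $G[f\geq j]$ is a subgraph of the torso of $\gamma^{-1}(j)$ in $G^*[\gamma\geq j]$. Hence $f$ has cost at most $6k$.
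\end{proof}

A good set need not resemble a window. We now show that a search starting from it can nevertheless be brought back to windows.

\begin{lemma}\label{lem:return}
If $S$ is good for $(L,L')$, there is a schedule $g$ of cost $O(k)$ that is zero on $S$ and such that the neighbourhood of each territory at time $8k+1$ is a union of four windows.
\end{lemma}

\begin{proof}
Let $Q$ and $f$ witness that $S$ is good. Apply \cref{lem:fold} to $Q$ with $Y_0=\varnothing$ and $\ell=3k$, and let $\tau=\lfloor\sigma/9\rfloor$. Since $N_L[Q]\subseteq\ball(Q,12k^2)$, we have $\tau\leq k$ on $N_L[Q]$. Every territory of $\tau$ is a territory of $\sigma$ at a positive time, so its neighbourhood is a union of two windows.

For each component $D$ of $G[f=\infty]$, (G2) and \cref{lem:fold} give a schedule $\sigma_D$ that is zero on $N(D)\setminus N_L[Q]$. Let $\bar f$ agree with $f$ where $f$ is finite, and put
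\[\bar f(v)=t_D+\max\{1,\sigma_D(v)\}\quad\text{for }v\in D.\]
We take $g=\min(\bar f,\tau)$.

The map $\bar f$ has cost $O(k)$. To eliminate its level $j$, first eliminate $f^{-1}(j)$, at cost at most $6k$. Every $D$ that meets level $j$ has $t_D+1\leq j$, so by (G1) none of its neighbours remain. Within each such $D$, we are left with at most two levels of $\sigma_D$. It follows that $g$ has cost $O(k)$ too.

The map $\bar f$ differs by at most one across every edge, except possibly edges $uv$ with $v\in D$ and $u\in N(D)\cap N_L[Q]$. For such an edge, $\tau(u)\leq k\leq\bar f(u)$ and $\tau(v)\leq k+1\leq\bar f(v)$. So $g$ agrees with $\tau$ at both ends, and $g$ is a schedule.

Let $C$ be a territory of $g$ at time $j=8k+1$. It is contained in some $D$. It is also contained in a territory $C_1$ of $\tau$ at time $j$, and in a territory $C_2$ of $\sigma_D$ at time $j-t_D\geq1$. Let $u\in N(C)$, so that $g(u)=j$. If $\tau(u)=j$, then $u\in N(C_1)$. Otherwise $\bar f(u)=j>8k$, so $u\in D$ and $u\in N(C_2)$. Each of $N(C_1)$ and $N(C_2)$ is a union of two windows.
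\end{proof}

Given $(H,H')$, call a territory $C\neq V(G)$ \emph{safe}, or \emph{$0$-safe}, if $N(C)$ is a union of two good sets. Call it \emph{$(i+1)$-safe} if it has a round of cost at most $\kappa k$ all of whose outcomes are $i$-safe. Here $\kappa$ is the absolute constant given by the next lemma. The pair $(H,H')$ is a \emph{certificate} if all singletons are good and every safe territory is $(8k+2)$-safe.

\begin{lemma}\label{lem:certificate}
For a sufficiently large absolute constant $\kappa$, the pair $(L,L')$ is a certificate.
\end{lemma}

\begin{proof}
Singletons are good by \cref{lem:windows-good}. A schedule $g$ that is zero on $N(C)$ defines rounds from a territory $C\neq V(G)$. The first round takes the vertices of $C$ with $g\leq1$. For $i\geq2$, round $i$ takes the vertices of the current territory with $g=i$. These rounds cost at most twice as much as $g$, and the outcomes of round $i$ are territories of $g$ at time $i$.

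Let $C$ be safe. Let $g_1,g_2$ be the schedules given by \cref{lem:return} for its two good sets, and play $8k+1$ rounds according to $\min(g_1,g_2)$. Each final outcome $C'$ lies in a territory of $g_1$ and in a territory of $g_2$ at time $8k+1$. Every neighbour of $C'$ is a neighbour of one of these two. So $N(C')$ is a union of eight windows.

By \cref{lem:fold}, one more round of cost $O(k)$ on $C'$ leaves outcomes whose neighbourhoods are unions of two windows. These are safe by \cref{lem:windows-good}.
\end{proof}

\subsection{Implementation}

It remains to search for a certificate. Let $(T^0,\beta)$ be any rooted tree decomposition of $G$ of width at most $k$. For each vertex $v$, fix a node $t(v)$ whose bag contains $v$. Let $\Sigma_u$ be the smallest subtree of $T^0$ containing $t(u)$ and all $t(v)$ such that $uv$ is a link with $u$ an ancestor of $v$ in $T$.

\begin{lemma}\label{lem:congestion}
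Each node of $T^0$ lies in at most $p=(k+1)(2k+1)(12\rho+1)$ of the subtrees $\Sigma_u$.
\end{lemma}

\begin{proof}
Let $X=\beta(t)$. Let $\widehat X$ be the closure of $X$ under lowest common ancestors in $T$, so that $|\widehat X|\leq2k+1$. We show that if $t\in\Sigma_u$, then $u$ is an ancestor of a vertex of $X$ and lies in $\ball(\widehat X,6\rho)$. This suffices, since a path of $T$ meets a ball of radius $6\rho$ in at most $12\rho+1$ nodes.

The statement is clear if $u\in X$. Otherwise $t$ lies between $t(u)$ and $t(v)$ for some link $uv$ with $v\in T_u$. Then $X$ meets all $u$-$v$ paths of $G$. As $T_u$ is connected, it meets $X$.

Let $z$ be a base for which $u$ and $v$ are in the same class. Deleting a single deep set does not separate them in $G_z$. Hence $X$ meets $R_z$, or it meets two deep sets of $z$. In the latter case, the lowest common ancestor of two vertices of $X$ lies in $Y_z$. Either way $\widehat X$ meets $R_z$, and all of $R_z$ is within distance $6\rho$ of $u$.
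\end{proof}

Let $\widehat G$ be the disjoint union of $G$ and $T^0$ together with the edges $vt(v)$, with a label marking $V(G)$. Adding each node and its parent to the bag of that node shows that $\tw(\widehat G)\leq k+2$.

A \emph{code} consists of sets $V_i,E_i,E'_i\subseteq V(G)$ and $N_i\subseteq V(T^0)$ for $1\leq i\leq2p$. It describes a graph $H$ on $V(G)$ as follows. For each $i$, join distinct vertices $u\in V_i$ and $v\in E_i$ whenever $t(u)$ and $t(v)$ lie in the same component of $T^0[N_i]$. Using $E'_i$ in place of $E_i$ gives a second graph $H'$. Both adjacency relations are MSO-definable in $\widehat G$ from the code.

\begin{lemma}\label{lem:code}
Some code describes $(L,L')$.
\end{lemma}

\begin{proof}
Order the subtrees $\Sigma_u$ by nondecreasing depth of their highest nodes. An earlier subtree that meets $\Sigma_u$ or is adjacent to it contains the highest node of $\Sigma_u$ or the parent of that node. By \cref{lem:congestion}, we can greedily partition $V(G)$ into $V_1,\dots,V_{2p}$ so that the subtrees within each part are disjoint and nonadjacent.

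Let $N_i=\bigcup_{u\in V_i}\Sigma_u$. The components of $T^0[N_i]$ are exactly these subtrees. Let $E_i$ (resp.\ $E'_i$) be the set of vertices having a link (resp.\ a short link) to an ancestor in $V_i$. If $v$ has a link to an ancestor $u\in V_i$, then $t(v)\in\Sigma_u$. So $u$ is the only vertex of $V_i$ for which $t(u)$ lies in the component of $t(v)$. The code therefore describes exactly $L$ and $L'$.
\end{proof}

We use the constructive form of Courcelle's theorem~\cite{Courcelle,ALS,FFG}. Given an MSO formula $\varphi$ with free set variables and a labelled $n$-vertex graph of treewidth at most $w$, one can find a satisfying assignment, or decide that there is none, in time $f_0(|\varphi|,w)\cdot n$ for a computable $f_0$.

\begin{proof}[Proof of \cref{thm:algo}]
We no longer assume $\tbw(G)\leq k$. In FPT linear time, Bodlaender's algorithm~\cite{Bodlaender} either shows that $\tw(G)>k$, in which case we report $\tbw(G)>k$, or returns a decomposition $(T^0,\beta)$ of width at most $k$ with $O(n)$ nodes.

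For fixed $b$, the condition $\ttd(G[A],Z)\leq b$ is expressed in MSO by unrolling its recursive definition. The map in \cref{def:good} is given by $8k+1$ vertex sets. Consequently, being good, being $i$-safe for $i\leq8k+2$, and being the code of a certificate are all expressed on $\widehat G$ by MSO formulas computable from $k$. We search for the code of a certificate using Courcelle's theorem. If there is none, then $\tbw(G)>k$ by \cref{lem:certificate,lem:code}.

Suppose we find one. It need not come from any layout. Play a single vertex as the first round; its outcomes are safe because singletons are good. Every safe territory is $(8k+2)$-safe, so we can keep playing rounds of cost at most $\kappa k$ until no vertex is left. By \cref{lem:rounds}, we may report $\tbw(G)\leq2\kappa k$.

To build the layout, consider an $(i+1)$-safe territory $C$. Label $C$ and the code in $\widehat G$. One more call to Courcelle's theorem finds a round with $i$-safe outcomes, together with the levels of an elimination of it of height at most $\kappa k$. The rounds are nonempty and disjoint, so there are at most $n$ such calls.
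\end{proof}

\begin{opquestion}
What is the best approximation ratio for treebandwidth in FPT time? Can a constant ratio be achieved in time $2^{k^{O(1)}}n^{O(1)}$?
\end{opquestion}

\end{document}
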